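\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\arr}{\longrightarrow}
\newcommand{\emp}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\img}[1]{\mathrm{IMG}(#1)}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\Lambda}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nuke}{\mathcal{N}}
\newcommand{\si}{\mathsf{s}}
\newcommand{\xmo}{X^{-\omega}}
\newcommand{\xs}{X^*}
\newcommand{\len}{\mathop{\mathrm{length}}}

\title{Julia Sets as Limit Spaces: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of V.~Nekrashevych's theorem that the iterated
monodromy group of an expanding partial self-covering $f$ is contracting,
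and that its limit dynamical system is conjugate to the action of $f$ on
the Julia set. Both statements are read off from one shadowing lemma for
words. The proof uses path lifting, compactness and the triangle
inequality. It needs no assumption on the fundamental group of a
neighborhood of the Julia set.
\end{abstract}

\section{Introduction}

The purpose of this note is to prove, by elementary means, the theorem
which recovers an expanding map from its iterated monodromy group.

Let $f:\M_1\arr\M$ be a $d$-fold covering of a connected Riemannian
manifold by an open subset. The iterated preimages of a point $t$ form a
tree, and lifting of loops at $t$ defines a group $G=\img{f}$ of its
automorphisms. Paths from $t$ to the points of $f^{-1}(t)$ give a labeling
$v\mapsto\LL(v)$ of this tree by words over a $d$-letter alphabet $X$. The
main result of~\cite{nek:img} (Theorem~4.6 there) says that, for an
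expanding $f$, the resulting action of $G$ on words is contracting and its
limit dynamical system is conjugate to $f$ on the Julia set.

It is easy to extend $\LL$ to a coding of the Julia set by infinite words.
The difficulty is to find a \emph{finite} subset of $G$ which contains all
deep restrictions of the elements of $G$ and accounts for all
identifications made by the coding.

In~\cite{nek:img} this set is found by counting homotopy classes. The Julia
set is assumed to have a neighborhood whose fundamental group has ``finite
balls'': the paths of bounded length between two given points fall into
finitely many classes. Each restriction is written as a loop and cut into
three parts, and the middle part is shown to have bounded length and to
stay in the neighborhood. The argument is then repeated for loops made of
infinitely many lifts. The theorem was extended to orbifolds
in~\cite[Theorem~5.5.3]{nek:book}. Another approach~\cite{nek:models},
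related to the homotopy shadowing of Y.~Ishii and J.~Smillie~\cite{is},
passes to the universal covering, where the inverse branches of $f$ become
contractions and the group acts properly. A.~Kameyama~\cite{kameyama} had
used such contractions to describe the identifications of the coding for
sub-hyperbolic rational maps. Expanding coverings of compact metric spaces
are treated in~\cite[Section~5]{nek:fp} and~\cite[Section~4.5]{nek:dyn};
see~\cite[Section~2]{nek:conf} for a recent summary.

In our proof the finite set is written down at the start. We fix a large
$m$, join $\LL(a)$ to $\LL(b)$ by an almost shortest path for all words
$a,b$ of length $m$, and close this path up to an element $g_{a,b}\in G$.
Lemma~\ref{l:shadow} says that if two words, ending in $a$ and $b$, are
continued so that their images under $\LL$ stay close, then $g_{a,b}$ maps
the first continuation to the second. For the finite words $v$ and $v^g$
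this is contraction. For infinite words it is the description of the
identifications. This gives our main result, Theorem~\ref{th:main}, which
is the theorem of~\cite{nek:img} with the assumption of finite balls
removed. No infinite paths, universal coverings, groupoids or counts of
homotopy classes are involved.

Several ingredients are old. The coding of Proposition~\ref{pr:coding} goes
back to J.~Guckenheimer~\cite{guck}, M.~Yacobson~\cite{yac} and
F.~Przytycki~\cite{prz}, and we construct it as in~\cite{nek:img}.
Lemma~\ref{l:paths} is standard, see~\cite[Section~3]{nek:fp}. The closest
earlier argument is that of~\cite{nek:fp,nek:dyn}, which rests on the fact
that nearby points have canonically isomorphic preimage trees. The last
step in the proof of Lemma~\ref{l:shadow} is a form of this fact, that is,
of expansivity. The idea of getting finiteness from expansivity by
comparing blocks of a fixed length appears in the work of
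D.~Fried~\cite{fried}. Our contribution is the formulation of
Lemma~\ref{l:shadow}, for finite and infinite words at once, and the
reduction of both halves of the theorem to it. The method uses local
injectivity of $f$ on the Julia set, so it does not give the later orbifold
version.

Section~\ref{s:prelim} contains the definitions, Section~\ref{s:proof} the
proof, and Section~\ref{s:examples} some illustrations. Only textbook facts
on coverings, manifolds and metric spaces are used without proof.

\section{Preliminary definitions}
\label{s:prelim}

\subsection{Words and limit spaces}

Let $X$ be an alphabet of $d$ letters. The set $\xs$ of finite words is a
tree with root $\emp$, in which $v$ is adjacent to $vx$ for $x\in X$. If
$g$ is an automorphism of this rooted tree, then its \emph{restriction} at
$v$ is the automorphism $g|_v$ defined by $(vw)^g=v^gw^{g|_v}$.

Let $\xmo$ be the space of left-infinite words $\ldots x_2x_1$ with the
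product topology, and let $\sigma:\xmo\arr\xmo$ delete the last letter
$x_1$. Put $W=\xs\sqcup\xmo$. Padding finite words on the left by a new
symbol $*$ makes $W$ a closed subset of $(X\cup\{*\})^{-\omega}$, hence a
compact metrizable space. Finite words are isolated in $W$, and the basic
neighborhoods of an infinite word are the sets $Wv$, where $v$ is one of
its finite suffixes.

\begin{defi}
Let $G$ be a group of automorphisms of $\xs$ closed under restrictions. It
is \emph{contracting} if there is a finite set $\nuke\subset G$ such that,
for each $g\in G$, we have $g|_v\in\nuke$ for all sufficiently long $v$.
The smallest such set is the \emph{nucleus}.

Words $\ldots x_2x_1$ and $\ldots y_2y_1$ are \emph{asymptotically
equivalent} if there are elements $g_n$, taken from a finite subset of $G$,
with $(x_n\ldots x_1)^{g_n}=y_n\ldots y_1$ for all $n\ge1$. The quotient of
$\xmo$ by this relation is the \emph{limit space} $\J_G$. Together with the
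map $\si$ induced by $\sigma$ it forms the \emph{limit dynamical system}.
\end{defi}

\subsection{Standard actions}

Let $\M$ be a connected Riemannian manifold with distance $\rho$. A
\emph{partial self-covering} is a smooth $d$-fold covering $f:\M_1\arr\M$,
where $\M_1\subset\M$ is open. (We do not need $\M_1$ to be connected.)

If $\gamma$ is a path from $z$ to $z'$ and $y\in f^{-n}(z)$, we write
$y^\gamma$ for the end of the $f^n$-lift of $\gamma$ starting at $y$. The
level $n$ is regarded as part of the data. The map $y\mapsto y^\gamma$ is a
bijection $f^{-n}(z)\arr f^{-n}(z')$ which depends only on the homotopy
class of $\gamma$. Paths are multiplied from left to right, so that
$y^{\gamma\gamma'}=(y^\gamma)^{\gamma'}$. Also $f(y^\gamma)=f(y)^\gamma$
for $n\ge1$.

Fix $t\in\M$. By these remarks $\pi_1(\M,t)$ acts on the tree
$T=\bigsqcup_{n\ge0}f^{-n}(t)$, whose edges join $y$ to $f(y)$. Its image
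in the automorphism group of $T$ is the \emph{iterated monodromy group}
$G=\img{f}$.

Choose paths $\ell_x$, $x\in X$, from $t$ to the $d$ different points of
$f^{-1}(t)$, and put
\[
\LL(\emp)=t,\qquad \LL(xv)=\LL(v)^{\ell_x},
\]
where $\ell_x$ is lifted by $f^{|v|}$. By induction, $\LL$ maps $X^n$
bijectively onto $f^{-n}(t)$. The rule $\LL(v^g)=\LL(v)^g$ defines a
faithful action of $G$ on $\xs$, called a \emph{standard action}.

\begin{lemma}
\label{l:paths}
Let $a,b\in\xs$. In the following formulas paths are lifted by $f^{|w|}$.
\begin{enumerate}
\item[(a)] There is a path $\ell_a$ from $t$ to $\LL(a)$ such that
$\LL(aw)=\LL(w)^{\ell_a}$ for all $w\in\xs$.
\item[(b)] If $\beta$ is a path from $\LL(a)$ to $\LL(b)$ and $g\in G$ is
given by the loop $\ell_a\beta\ell_b^{-1}$, then $\LL(aw)^\beta=\LL(bw^g)$
for all $w\in\xs$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_\emp$ be constant, and let $\ell_{xa}=\ell_a\ell'$, where $\ell'$
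is the $f^{|a|}$-lift of $\ell_x$ starting at $\LL(a)$. The $f^{|w|}$-lift
of $\ell'$ from $\LL(aw)$ is an $f^{|aw|}$-lift of $\ell_x$, so it ends at
$\LL(xaw)$. This proves (a) by induction on $|a|$. It follows that
\[
\LL(bw^g)=\LL(w^g)^{\ell_b}=\LL(w)^{\ell_a\beta}=\LL(aw)^\beta.\qedhere
\]
\end{proof}

Part (a) with $w=x$ gives $f(\LL(ax))=\LL(a)$. So $\LL:\xs\arr T$ is an
isomorphism of trees, and $G$ acts on $\xs$ by automorphisms. Part (b),
applied to the $f^{|a|}$-lift from $\LL(a)$ of a loop representing
$h\in G$, shows that $h|_a\in G$.

\subsection{Expanding maps}

\begin{defi}
The partial self-covering $f$ is \emph{expanding} if there are $0<c\le1$
and $k>1$ such that $\|Df^n(e)\|\ge ck^n\|e\|$ for all $n$ and all tangent
vectors $e$ to the domain of $f^n$.

Fix $z_0\in\M$. The \emph{Julia set} $\J(f)$ is the set of accumulation
points of $\bigsqcup_n f^{-n}(z_0)$, that is, of limits of sequences
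$z_i\in f^{-n_i}(z_0)$ with $n_i\to\infty$. We say that $\M$ is
\emph{complete on the Julia set} if all Cauchy sequences in
$\bigcup_n f^{-n}(z_0)$ converge in $\M$.
\end{defi}

From now on $f$ is expanding and $\M$ is complete on the Julia set. Every
path is homotopic to a piecewise smooth one, so we take all paths to be
piecewise smooth. Lifting by $f^n$ multiplies their length by at most
$c^{-1}k^{-n}$. Hence, for a point $y$ of level $n$,
\begin{equation}
\label{eq:lift}
\rho(y,y^\gamma)\le c^{-1}k^{-n}\len(\gamma).
\end{equation}
In particular, a path from $t$ to $z_0$ gives bijections
$f^{-n}(t)\arr f^{-n}(z_0)$ which move points by $O(k^{-n})$. Therefore
$\J(f)$ can be computed from $t$ instead of $z_0$, and every Cauchy
sequence $y_n\in f^{-n}(t)$ converges.

\section{Shadowing and the limit space}
\label{s:proof}

\subsection{The coding map}

\begin{proposition}
\label{pr:coding}
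The map $\LL$ extends to a continuous map $W\arr\M$, and there are
$C,\delta>0$ such that
\begin{enumerate}
\item[(a)] $\rho(\LL(pv),\LL(v))\le Ck^{-|v|}$ for all $p\in W$ and
$v\in\xs$;
\item[(b)] $\LL(\xmo)=\J(f)\subset\M_1$, and $f\circ\LL=\LL\circ\sigma$ on
$\xmo$;
\item[(c)] $\rho(\LL(vx),\LL(vy))\ge\delta$ for all $v\in\xs$ and all
letters $x\ne y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $l>0$ bound the lengths of the paths $\ell_x$. By~\eqref{eq:lift} we
have $\rho(\LL(xv),\LL(v))\le c^{-1}lk^{-|v|}$. Summing a geometric series
gives (a) for finite $p$, with $C=c^{-1}l/(1-k^{-1})$. Thus the sequence
$\LL(x_n\ldots x_1)$ is Cauchy, and we define $\LL(\ldots x_2x_1)$ as its
limit. Then (a) holds for all $p$, and it implies continuity.

Since $W$ is compact, the limits of sequences $\LL(v_i)$ with
$|v_i|\to\infty$ are exactly the points of $\LL(\xmo)$. So
$\LL(\xmo)=\J(f)$. The set $K=\LL(W)$ is compact. A finite covering is a
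proper map, so $f^{-1}(K)$ is a compact subset of $\M_1$. It contains
$\LL(v)$ for all nonempty $v\in\xs$, hence it contains $\J(f)$. Passing to
the limit in $f(\LL(vx))=\LL(v)$ finishes the proof of (b).

Let $\delta$ be a Lebesgue number of a cover of $f^{-1}(K)$ by open sets on
which $f$ is injective. The points $\LL(vx)$ and $\LL(vy)$ of $f^{-1}(K)$
are different and have the same image, which gives (c).
\end{proof}

If $d\ge2$, then $\J(f)$ is also the set of accumulation points of the
ordinary union $\bigcup_nf^{-n}(t)$. Indeed, for each $n$ the $d$ points
$\LL(yx_n\ldots x_1)$, $y\in X$, are different, and they all tend to
$\LL(\ldots x_2x_1)$. For $d=1$ the disjoint union is needed to make the
definition independent of $z_0$, as $f(z)=2z$ and $z_0=0$ show.

\subsection{The shadowing lemma}

Put $\eps=c\delta/8$ and fix $m\ge0$ with $Ck^{-m}\le\eps$. For every pair
$a,b\in X^m$ choose a path $\beta_{a,b}$ from $\LL(a)$ to $\LL(b)$ of
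length at most $\rho(\LL(a),\LL(b))+\eps$. Let $g_{a,b}\in G$ be given by
the loop $\ell_a\beta_{a,b}\ell_b^{-1}$, and put
\[
\nuke=\{g_{a,b}\;:\;a,b\in X^m\}.
\]

\begin{lemma}
\label{l:shadow}
Let $p,q\in W$ end in $a,b\in X^m$ respectively, and let $w,w'\in X^n$.
Suppose that
\[
\rho(\LL(pu),\LL(qu'))\le\eps
\]
whenever $u$ and $u'$ are prefixes of $w$ and $w'$ of equal length, the
empty prefixes included. Then $w'=w^{g_{a,b}}$.
\end{lemma}

\begin{proof}
Write $g=g_{a,b}$, and let $u,u'$ be such prefixes. By
Proposition~\ref{pr:coding}(a), replacing $p$ by $a$ and $q$ by $b$ moves
each of the two points by at most $\eps$. So
\[
\rho(\LL(au),\LL(bu'))\le3\eps.
\]
The case $u=u'=\emp$ shows that $\len(\beta_{a,b})\le4\eps$. By
Lemma~\ref{l:paths}(b) and~\eqref{eq:lift},
\[
\rho(\LL(au),\LL(bu^g))\le4\eps/c.
\]
Adding the two inequalities, we get
$\rho(\LL(bu^g),\LL(bu'))\le7\eps/c<\delta$.

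If $w^g\ne w'$, take the shortest prefixes with $u^g\ne u'$. Then $bu^g$
and $bu'$ differ only in the last letter, which contradicts
Proposition~\ref{pr:coding}(c).
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{th:main}
Let $f:\M_1\arr\M$ be an expanding partial self-covering, and let $\M$ be
complete on the Julia set. Then $G=\img{f}$ is contracting in each of its
standard actions, and $\LL$ induces a topological conjugacy between
$(\J_G,\si)$ and $(\J(f),f)$.
\end{theorem}

\begin{proof}
Let $g\in G$ be given by a loop of length $L$. Let $v$ be so long that
$|v|\ge m$ and $c^{-1}k^{-|v|}L\le\eps$. By~\eqref{eq:lift}, for every
$u\in\xs$,
\[
\rho\bigl(\LL(vu),\LL(v^gu^{g|_v})\bigr)
=\rho\bigl(\LL(vu),\LL(vu)^g\bigr)\le\eps.
\]
Lemma~\ref{l:shadow}, with $p=v$, $q=v^g$, any $w$, and $w'=w^{g|_v}$,
gives $w^{g|_v}=w^{g_{a,b}}$. Here $a$ and $b$ consist of the last $m$
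letters of $v$ and $v^g$, so they do not depend on $w$. Hence
$g|_v=g_{a,b}\in\nuke$, and $G$ is contracting.

Let $\xi=\ldots x_2x_1$ and $\eta=\ldots y_2y_1$ satisfy
$\LL(\xi)=\LL(\eta)$. Applying $f^i$ gives
$\LL(\sigma^i\xi)=\LL(\sigma^i\eta)$ for all $i$. So for every $n$
Lemma~\ref{l:shadow} applies to
\[
p=\sigma^n\xi,\quad q=\sigma^n\eta,\quad w=x_n\ldots x_1,\quad
w'=y_n\ldots y_1,
\]
all the distances in its hypothesis being zero. Thus an element of $\nuke$
maps $x_n\ldots x_1$ to $y_n\ldots y_1$, and $\xi,\eta$ are asymptotically
equivalent.

Conversely, let $(x_n\ldots x_1)^{g_n}=y_n\ldots y_1$, where the $g_n$ take
finitely many values. They are given by loops of bounded length,
so~\eqref{eq:lift} shows that
$\rho(\LL(x_n\ldots x_1),\LL(y_n\ldots y_1))\to0$. Hence
$\LL(\xi)=\LL(\eta)$.

Consequently $\LL$ induces a continuous bijection from the compact space
$\J_G$ onto the Hausdorff space $\J(f)$. It is a homeomorphism, and by
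Proposition~\ref{pr:coding}(b) it conjugates $\si$ to $f$.
\end{proof}

\section{Examples and applications}
\label{s:examples}

\paragraph{Size of the nucleus.}
The proof shows that a deep restriction $g|_v$ is determined by the last
$m$ letters of $v$ and of $v^g$. In particular, the nucleus has at most
$d^{2m}$ elements, for any $m\ge0$ with $k^m\ge8C/(c\delta)$.

\paragraph{The adding machine.}
Let $f(z)=2z$ on $\mathbb{R}/\mathbb{Z}$ and $t=0$. Let $\ell_0$ be
constant and $\ell_1=[0,1/2]$. For $a=x_n\ldots x_1$ put
$\lambda(a)=\sum_i x_i2^{-i}\in[0,1)$. Then $\LL(a)$ and $\ell_a$ are the
images in the circle of $\lambda(a)$ and $[0,\lambda(a)]$. We can take
$c=C=1$, $k=2$, $\delta=1/2$ and $m=4$. If $\beta_{a,b}$ is a shortest arc,
of signed length $s$, then the loop $\ell_a\beta_{a,b}\ell_b^{-1}$ has
winding number $\lambda(a)+s-\lambda(b)\in\{-1,0,1\}$, and all three values
occur. So $\nuke=\{\tau^{-1},1,\tau\}$, where $\tau$ is the generator of
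$G$. This is exactly the nucleus found in~\cite{nek:img}.

\paragraph{Compact manifolds.}
If $\M_1=\M$ is compact, then completeness is automatic. Moreover
$\J(f)=\M$. To see this, join $f^n(z)$ to $t$ by a path of length at most
$\mathop{\mathrm{diam}}\M+1$ and lift it from $z$. By~\eqref{eq:lift}, the
point $z$ lies within $O(k^{-n})$ of $f^{-n}(t)$. Theorem~\ref{th:main}
therefore identifies $(\M,f)$ itself with the limit dynamical system of
$\img{f}$.

\begin{thebibliography}{99}

\bibitem{fried}
D.~Fried.
Finitely presented dynamical systems.
\emph{Ergodic Theory Dynam. Systems}, 7:489--507, 1987.

\bibitem{guck}
J.~Guckenheimer.
Endomorphisms of the Riemann sphere.
In \emph{Global Analysis}, Proc. Sympos. Pure Math.~14, pages 95--123.
Amer. Math. Soc., 1970.

\bibitem{is}
Y.~Ishii and J.~Smillie.
Homotopy shadowing.
\emph{Amer. J. Math.}, 132:987--1029, 2010.

\bibitem{kameyama}
A.~Kameyama.
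Coding and tiling of Julia sets for subhyperbolic rational maps.
arXiv:math/0306354, 2003.

\bibitem{nek:img}
V.~Nekrashevych.
Iterated monodromy groups.
arXiv:math/0312306, 2003.

\bibitem{nek:book}
V.~Nekrashevych.
\emph{Self-similar groups}.
Math. Surveys Monogr.~117. Amer. Math. Soc., 2005.

\bibitem{nek:models}
V.~Nekrashevych.
Combinatorial models of expanding dynamical systems.
arXiv:0810.4936, 2008.

\bibitem{nek:fp}
V.~Nekrashevych.
Finitely presented groups associated with expanding maps.
arXiv:1312.5654, 2013.

\bibitem{nek:dyn}
V.~Nekrashevych.
\emph{Groups and topological dynamics}.
Grad. Stud. Math.~223. Amer. Math. Soc., 2022.

\bibitem{nek:conf}
V.~Nekrashevych.
Conformal dimension and self-similar groups.
arXiv:2610.19260, 2026.

\bibitem{prz}
F.~Przytycki.
Hausdorff dimension of harmonic measure on the boundary of an attractive
basin for a holomorphic map.
\emph{Invent. Math.}, 80:161--179, 1985.

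\bibitem{yac}
M.~V. Yacobson.
On the question of topological classification of rational mappings of the
Riemann sphere.
\emph{Uspekhi Mat. Nauk}, 28(2):247--248, 1973.

\end{thebibliography}

\end{document}
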